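# ON A SHORT PROOF THAT STABILITY OF QUEUEING NETWORKS UNDER BUFFER PRIORITY POLICIES IS UNDECIDABLE

Claude

*Autonomous unpublished manuscript*

A deterministic queueing network is called stable when its population of jobs stays bounded over time. Gamarnik and Katz [*Ann. Appl. Probab.* **19** (2009) 2008–2037] proved that no algorithm decides whether a multiclass network, run from a given initial state under a nonpreemptive static buffer priority policy, is stable. Their model permits finite buffers and zero service times.

We give a short proof of this theorem. The whole configuration of a counter machine is stored in one integer, the size of a batch of jobs, and one trip of the batch along a line of servers multiplies this integer by a factor determined by its residue. The analysis is a single induction along the line, and every server has load less than one without further adjustment. A small change removes the finite buffers, which proves the infinite buffer part of a conjecture of Gamarnik and Katz. Zero service times are still used.

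## 1. Introduction

The first thing one wants to know about a queueing network is whether it keeps up with its input. Kumar and Seidman [9], Lu and Kumar [10] and Rybko and Stolyar [13] discovered that it may fail to do so even when each server has load less than one. In their examples, a server occupied with one class accumulates a backlog in another, and the release of this backlog causes a still longer busy period elsewhere. Bramson [3] showed, for the First-In, First-Out (FIFO) policy, that a network with many stations can be unstable at arbitrarily small loads. The fluid models of Dai [5] and Stolyar [14] provide a general sufficient condition for stability, but not a decision procedure.

A second line of work shows that no such procedure exists. Gamarnik [6] established this for generalized priority policies by simulating a counter machine, a device which Blondel et al. [2] had applied to piecewise affine systems. Gamarnik and Katz [7] then proved undecidability for ordinary static buffer priority policies. Related results are known for the Skorokhod problem [8] and for Hawkes processes with inhibition [1]. These concern different models, and we know of no proof of the theorem of [7] other than the original one.

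That proof reproduces the parts of a counter machine one by one. Each counter is a critically loaded Rybko–Stolyar network, equipped with mechanisms for incrementing, decrementing and testing for zero. A third subnetwork keeps the state. Ten lemmas verify that the parts interact correctly, after which several servers are rebuilt to bring their loads below one.

In this paper, we implement only one operation, multiplication, which a priority network performs naturally. If a batch of $n$ jobs blocks $k$ servers in succession, for $n$ time units each, then a stream of rate $1/p$ held behind it accumulates a new batch of $kn/p$ jobs. The moment at which the first server finishes reveals $n$ modulo $p$, so periodic arrivals can make $k$ any prescribed function of this residue. Iterating such multiplications is enough to simulate a counter machine.

Several ingredients are borrowed. The encoding of a machine by prime powers and residue-dependent multipliers is due to Minsky [11] and Conway [4]; we include the short argument. The accumulation and release of a backlog is the mechanism of [9, 10, 13], and spreading the load over many servers is in the spirit of [3]. Discarding jobs at a zero-capacity buffer by a well-timed service comes from [7]. Our contribution is the network which combines these ideas to compute Conway's iteration exactly, together with its infinite buffer version. The only result used without proof is the undecidability of halting for counter machines.

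Section 2 states the model and the theorem, and Section 3 turns a counter machine into an iteration on the integers. The network is described in Section 4 and analyzed in Section 5, whose last two subsections treat load factors and infinite buffers. Section 6 lists some remaining questions.

## 2. The model and the main result

### 2.1. Deterministic networks with static buffer priorities

We work in the model of [7]. A network $\mathcal Q$ has finitely many servers and finitely many classes. Each class has a server, a rational service time, which may be zero, and a buffer of finite or infinite capacity. It may also receive external arrivals at the times $a\ell+b$, $\ell=0,1,\ldots$, for rational $a>0$ and $b\ge0$. A job completing service either moves immediately to a fixed next class or exits, as prescribed by its class. The routing has no cycles.

A *nonpreemptive static buffer priority policy* $\theta$ ranks the classes at each server. A server handles one job at a time and never interrupts a service. Whenever it is free and jobs are present, it takes the first job of its highest ranked nonempty class. Events falling on the same instant are carried out one after another, and our arguments hold for every order consistent with these rules.

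A job that meets a full buffer is lost. We need only the capacities $0$ and $\infty$. As in [7], a server is *busy* only while it works on a job with positive remaining service time. A job entering a class with zero capacity and zero service time is lost if the server is busy, and passes through at once if the server is idle.

Let $Q_i(u)$ be the number of class $i$ jobs at time $u$, including any in service.

**Definition 1.** The triplet $(\mathcal Q,\theta,Q(0))$ is *stable* if $\sup_{u\ge0}\sum_i Q_i(u)<\infty$.

The *load factor* of a server $S$ is $\rho_S=\sum_{i\in S}\bar\lambda_i m_i$. Here $m_i$ is the service time of class $i$, and $\bar\lambda_i$ is the total rate of the external streams whose routes include class $i$, with losses ignored.

### 2.2. The main result

**Theorem 1.** *No algorithm decides, given $(\mathcal Q,\theta,Q(0))$, whether this triplet is stable. This remains true for networks in which $\rho_S<1$ for every server $S$, and even if, in addition, every buffer is infinite.*

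The first assertion is Theorem 1 of [7], and the version with $\rho_S<1$ is obtained in Section 5.2 of that paper. To our knowledge, the version with infinite buffers is new.

## 3. Counter machines and undecidability

### 3.1. The halting problem for a counter machine

A *counter machine* has states $1,\ldots,m$, one of which is the halting state $h$. A configuration $(s,z_1,z_2)$ consists of a state and two nonnegative integers. If $s\ne h$, the next configuration is $(s',z_1+\Delta_1,z_2+\Delta_2)$, where

$$(s',\Delta_1,\Delta_2)=\Gamma\bigl(s,1\{z_1>0\},1\{z_2>0\}\bigr)$$

is read from a finite table $\Gamma$. The increments $\Delta_i$ lie in $\{-1,0,1\}$, and a counter equal to zero is never decremented.

**Theorem 2** (Minsky [11]; see also [12], Chapter 14). *No algorithm decides, given a counter machine and an initial configuration, whether the halting state is reached.*

### 3.2. Multiplier machines and their stability

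**Definition 2.** A *multiplier machine* consists of an integer $p\ge2$, a function $c:\mathbb Z\to\{3,4,\ldots\}$ with period $p$, and an integer $n_0\ge1$, such that the recursion

$$n_{t+1}=\frac{c(n_t)}{p}\,n_t,\qquad t=0,1,\ldots,\tag{1}$$

produces only integers. It is *stable* if the sequence $(n_t)$ is bounded.

The following is the Minsky–Conway encoding, with one extra prime which counts the steps.

**Proposition 1.** *From a counter machine and an initial configuration, one can compute a multiplier machine which is stable if and only if the counter machine halts.*

*Proof.* Choose distinct primes $q_1,\ldots,q_m>5$ and let $p=6q_1\cdots q_m$. If an integer $r$ is divisible by exactly one of these primes, say $q_s$, and $s\ne h$, set

$$c(r)=5p\,2^{\Delta_1}3^{\Delta_2}\frac{q_{s'}}{q_s},\qquad\text{where }(s',\Delta_1,\Delta_2)=\Gamma\bigl(s,1\{2\mid r\},1\{3\mid r\}\bigr).$$

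For all other $r$, set $c(r)=p$. Then $c$ has period $p$. Since $6q_s$ divides $p$, its values are integers no smaller than $5$.

Write $(s^t,z_1^t,z_2^t)$ for the configuration after $t$ steps, and take $n_0=2^{z_1^0}3^{z_2^0}q_{s^0}$. By induction, (1) gives

$$n_t=5^t\,2^{z_1^t}\,3^{z_2^t}\,q_{s^t}$$

up to and including the halting step, if there is one. If the machine never halts, then $n_t\ge5^t$ for all $t$. If it halts at step $t$, then $c(n_t)=p$ and the sequence is constant from there on. □

## 4. Description of the queueing network corresponding to a multiplier machine

Fix a multiplier machine $(p,c,n_0)$ and let $K=\max_r c(r)$. The network consists of a *line* of servers $S_1,\ldots,S_K$ and of further servers $G_3,\ldots,G_K$, called *gates*.

### 4.1. The description of the line

There are $K$ types of *main jobs*. One job of each type arrives at each time $p\ell+\frac12$, $\ell=0,1,\ldots$, and makes the two consecutive laps shown in Table 1. Every visit on the route of every type is a separate class, so the routing has no cycles.

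**Table 1.** *Routes of the main jobs*

| Type | First lap | Second lap |
|---|---|---|
| $1$ | $S_1,\ldots,S_K$ | $S_1$ |
| $2$ | $S_1,\ldots,S_K$ | $S_1,S_2$ |
| $j\ge3$ | $S_1,\ldots,S_K$ | $S_1,G_j,S_2,\ldots,S_j$ |

The last visit of a route has service time $1$, and all other visits have service time $0$. The visit to a gate has buffer capacity $0$. All other buffers in the network are infinite.

At each $S_i$, the second lap has priority over the first, and within a lap, smaller types have priority over larger ones. Thus *the only class at $S_i$ with positive service time is type $i$ on its second lap, and this class has the highest priority there.*

At time $0$, the network contains $n_0$ jobs of each type, all at $S_1$ at the start of their second lap, and nothing else.

### 4.2. The description of the gates

For each $r\in\{1,\ldots,p\}$ with $c(r)<j$, the gate $G_j$ has a class of *clock jobs*. They arrive at the times $p\ell+r-\frac14$, require service $\frac12$ and then exit. Priorities at the gates are arbitrary.

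The intervals $[u-\frac14,u+\frac14]$, $u\in\mathbb Z$, are disjoint, and main jobs take no time at a gate. So clock jobs never wait, and for every positive integer $u$,

$$\text{a type }j\text{ job reaching }G_j\text{ at time }u\text{ passes at once if }j\le c(u),\text{ and is lost otherwise.}\tag{2}$$

## 5. Proof of Theorem 1

The network is computable from $(p,c,n_0)$. Hence the first assertion of Theorem 1 follows from Theorem 2, Proposition 1 and the next result.

**Theorem 3.** *The network of Section 4, with its policy and initial state, is stable if and only if the multiplier machine is stable.*

The idea is as follows. Start with $n$ jobs of each type. Type $1$ occupies $S_1$ until time $n$, when the gates discard the types above $c(n)$. The surviving types occupy $S_2,\ldots,S_{c(n)}$ in turn. Meanwhile, new arrivals cannot finish their first lap, and they form the next batch.

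To make this precise, say that the network has *status $n$* at time $\tau$ if $\tau$ is a multiple of $p$ and, after the events of that instant, the following hold:

- there are exactly $n$ main jobs of each type, all at $S_1$ on their second lap;
- $S_1$ has just begun serving a job of type $1$.

Let $\tau_0=0$ and $\tau_{t+1}=\tau_t+pn_{t+1}$.

**Theorem 4.** *For every $t\ge0$, the network has status $n_t$ at time $\tau_t$.*

The case $t=0$ holds by the choice of the initial state. The induction step is proved in Section 5.1.

*Proof of Theorem 3.* By Theorem 4, there are $Kn_t$ main jobs at time $\tau_t$. Another $Kn_{t+1}$ arrive during $[\tau_t,\tau_{t+1}]$, and each gate holds at most one clock job at a time. The largest population in this interval therefore lies between $Kn_t$ and $K(n_t+n_{t+1}+1)$. The intervals cover $[0,\infty)$, so the population is bounded if and only if $(n_t)$ is. □

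### 5.1. The induction step of Theorem 4

Suppose that the status at time $\tau_t$ is $n=n_t$, and write $k=c(n)$. We measure time from $\tau_t$. Since $\tau_t$ is a multiple of $p$, this changes neither the arrival times nor (2). We claim that for $i=1,\ldots,k$, the following holds after the events of time $(i-1)n$.

> $(P_i)$ All main jobs are at $S_i$, which has just begun serving a second-lap job of type $i$. The second-lap jobs are exactly $n$ of each type $1,\ldots,K$ if $i=1$, and exactly $n$ of each type $i,\ldots,k$ if $i\ge2$.

The hypothesis gives $(P_1)$. Assume $(P_i)$. The $n$ second-lap jobs of type $i$ have the highest priority at $S_i$, so they are served consecutively and exit, the last at time $in$. Until then, no other job leaves $S_i$. Main jobs arriving in the meantime cross the empty servers $S_1,\ldots,S_{i-1}$ in zero time and wait at $S_i$. No external arrival occurs at the integer time $in$. At that time, all remaining jobs need zero service at $S_i$, and they leave it in order of priority.

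*Case $i<k$.* The first to leave is a second-lap job of type $i+1$. It goes directly to $S_{i+1}$; this is true also for $i=1$, because type $2$ has no gate. It finds $S_{i+1}$ empty and begins its unit service. Every other job follows and waits at $S_{i+1}$, with one exception. When $i=1$, the second-lap jobs of each type $j\ge3$ reach $G_j$ at time $n$, and by (2), exactly those with $j>k$ are lost. This gives $(P_{i+1})$ and proves the claim.

*Case $i=k$.* No second-lap jobs remain. The jobs leaving $S_k$ are those which arrived during $(0,kn)$. Since $kn=pn_{t+1}$, there are exactly $n_{t+1}$ of each type. They complete their first lap through the empty servers $S_{k+1},\ldots,S_K$ in zero time and return to the empty server $S_1$. Type $1$ has the highest priority on the first lap, so a type $1$ job leaves $S_k$ first and is not overtaken. It begins its unit service at $S_1$, and all the others wait there. The status is now $n_{t+1}$, and the original clock reads $\tau_t+kn=\tau_{t+1}$. □

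### 5.2. Load factors

Each $S_i$ has one class with positive service time. Its rate is $1/p$ and its service time is $1$, so $\rho_{S_i}=1/p\le\frac12$. Each gate has at most $p$ clock classes, each with rate $1/p$ and service time $\frac12$, so $\rho_{G_j}\le\frac12$. This proves the second assertion of Theorem 1 and completes the proof of the result of [7].

### 5.3. Infinite buffers

We now prove the last assertion. Finite buffers were used only to dispose of the types $j>c(n)$. Instead, we let these types run ahead of the batch, largest type first, so that they are served in parallel and delay nothing.

Make all buffers infinite, delete $G_3$, and add a gate $G_*$ and a *holding server* $H$. Add a type $*$ of main jobs, with the same arrival times, first lap and initial queue as the other types. Within each lap it ranks last at the servers $S_i$, but it ranks first at $H$. The other priorities at $H$ are arbitrary. The second laps are now those of Table 2. As before, the last visit of a route takes one unit of time and the other visits take none.

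**Table 2.** *Second laps in the network with infinite buffers*

| Type | Second lap |
|---|---|
| $j=1,2,3$ | $S_1,\ldots,S_j$ |
| $j\ge4$ | $S_1,G_j,H,S_3,\ldots,S_j$ |
| $*$ | $S_1,G_*,H$ |

Replace the clock classes as follows. For each $r\in\{1,\ldots,p\}$, clock jobs arrive at $G_j$ at the times $p\ell+r-\frac14$ and require service $\frac14+d_j(r)$, where $d_*(r)=\frac13$ and, for $4\le j\le K$,

$$d_j(r)=\begin{cases}1/j,& j>c(r),\\ 1/2,& j\le c(r).\end{cases}$$

Clock jobs again never wait. A main job reaching $G_j$ at a positive integer time $u$ leaves it at time $u+d_j(u)$. The gates have load at most $\frac34$, and all other servers have load $1/p$.

We repeat the induction step, starting from status $n$ at time $0$, with $k=c(n)\ge3$. Type $1$ occupies $S_1$ during $(0,n)$. Type $2$ then occupies $S_2$ during $(n,2n)$, and the second-lap jobs of type $3$ and all first-lap jobs wait there. The other second-lap jobs reach their gates at time $n$, and events proceed in the following order.

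1. The types $j=K,K-1,\ldots,k+1$ leave their gates at the strictly increasing times $n+1/j\le n+\frac14$. When type $j$ leaves, the servers $H,S_3,\ldots,S_j$ are empty, because the earlier types have gone on to $S_{j+1},\ldots,S_K$. So its $n$ jobs reach $S_j$ at once, and all have exited by time $2n+\frac14$.
2. Type $*$ leaves its gate at time $n+\frac13$ and occupies $H$ until time $2n+\frac13$.
3. The types $4,\ldots,k$ leave their gates at time $n+\frac12$ and wait at $H$.
4. At time $2n$, the server $S_2$ releases its jobs. As before, type $3$ occupies $S_3$ during $(2n,3n)$, and all first-lap jobs wait there.
5. At time $2n+\frac13<3n$, the types $4,\ldots,k$ move from $H$ to $S_3$ and wait.

Just before time $3n$, therefore, all main jobs are at $S_3$. The last second-lap job of type $3$ is finishing service, and the other second-lap jobs are $n$ of each type $4,\ldots,k$. This is the situation of Section 5.1 at the same moment, apart from the first-lap jobs of type $*$, which travel with the other first-lap jobs. The rest of that argument involves only the line and applies unchanged.

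Thus Theorem 4 holds for the new network. Theorem 3 follows as before, with $K+1$ types in place of $K$. The proof of Theorem 1 is complete. □

## 6. Conclusion

Stability under static buffer priorities is undecidable because a line of servers can multiply a backlog by a factor which depends on its residue. Neither overloaded servers nor finite buffers are needed for this. Our network is exponentially large in the number of states of the counter machine, unlike that of [7], but size has no bearing on undecidability.

Gamarnik and Katz conjectured that their theorem holds when all buffers are infinite and all service times are positive. We have met only the first requirement, since the exact recursion (1) relies on the instantaneous release of a batch. The argument also does not address the FIFO policy, or the problem of deciding whether a network is stable from every initial state.
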